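# The Type-III Inverse Nonuniform Discrete Fourier Transform Is Complete for Sparse Linear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recovering Fourier coefficients when both the sample points and the frequencies are nonuniform is the type-III inverse nonuniform discrete Fourier transform (NUDFT). Superfast direct solvers for it are known only in special cases. This paper shows that, already in one dimension, the general problem is as hard as an arbitrary sparse linear system. We prove that every nonsingular system with $m$ nonzero entries of logarithmic length can be rewritten exactly as a system whose matrix is a square submatrix of a DFT matrix of order $m^{1+o(1)}$. The construction is deterministic, controls the condition number, and preserves the determinant up to an explicit factor. Consequently, for polynomial conditioning and accuracy, the type-III problem in every fixed dimension has the same complexity exponent as general sparse linear systems. The best known value of this exponent is $2$. Under the $k$-cycle hypothesis, no factorization that reveals the determinant has a smaller exponent. We also identify a tractable regime. When the number of frequencies is close to the space-bandwidth product, we reduce the type-III problem with arbitrary points and frequencies to two type-II problems and a low-rank correction. In one dimension this gives a quasi-linear direct solver.

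**Keywords.** nonuniform discrete Fourier transform, fast direct solvers, sparse linear systems, butterfly factorization, fine-grained complexity

**MSC codes.** 65T50, 65F05, 65F20, 68Q17

## 1. Introduction

A nonuniform Fourier sum can be evaluated in quasi-linear time wherever its points and frequencies lie in a given box. Imaging applications usually need the inverse map, and the resulting systems can be too ill-conditioned for iterative methods. This has motivated a search for *superfast* direct solvers, whose cost is quasi-linear and depends only polylogarithmically on the condition number. It has been unclear how far this search can go.

We study the $d$-dimensional type-III NUDFT

$$
f_j=\sum_{k=0}^{N-1}c_k\,\mathrm e^{-2\pi\mathrm i\,x_j\cdot\omega_k},\qquad 0\le j\le M-1, \tag{1.1}
$$

with arbitrary *sample points* $x_j\in[0,1]^d$ and arbitrary *frequencies* $\omega_k\in[0,n-1]^d$. Here $M\ge N$ and $d$ is fixed. We write (1.1) as $f=Ac$. The inverse problem is to compute the least-squares solution $A^\dagger f$, where $A$ has full column rank. Two parameters will matter:

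$$
W=n^d,\qquad D=\max\{W-N,0\}.
$$

We call $W$ the *space-bandwidth product* and $D$ the *deficit*. The type-II problem is the case where the frequencies are all $W$ integer points of the box.

A *grid instance* is one in which every $nx_j$ and every $\omega_k$ lies in $\{0,\dots,n-1\}^d$. Its matrix is a submatrix of the DFT matrix. For $d=2$, it describes the recovery of an image with a known support from a subset of its Cartesian Fourier samples. The forward map of a grid instance is a single FFT.

### 1.1. Related Work

Nonuniform fast Fourier transforms (NUFFTs) apply $A$ and $A^*$ in time quasi-linear in $M+W$ [4, 10, 17, 25]. Direct inversion has mostly been studied for the type-II problem [15]. Wilber, Epperly, and Barnett [27] gave a quasi-linear solver for $d=1$ using hierarchically semiseparable (HSS) matrices and a URV factorization. Li and Liu [19] treated $d=2$, with offline cost $\widetilde O(M+N^{3/2})$ and online cost $\widetilde O(M+N)$ under a model for the ranks and the trees.

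The closest work on the type-III problem is [18]. There a one-dimensional type-III matrix is approximated by a type-II matrix times an HSS matrix. The frequencies are perturbed consecutive integers, and the error bound is for independent uniform points.

The paper [19] closes by proposing an extension to the two-dimensional type-III problem, and by asking for inverse algorithms based on butterfly factorizations [7, 20]. Butterfly-based approximate inverses have been effective for particular oscillatory operators [11, 21]. We are not aware of an earlier hardness result for either question.

For a general matrix of order $\nu$ with $m$ nonzero entries and condition number $\kappa$, Kelner [14] obtained a solver using $\widetilde O(m\nu\log(\kappa/\varepsilon))$ bit operations, following [24]. No subquadratic bound is known when $m=O(\nu)$ and $\kappa$ is an arbitrary polynomial. Kyng and Zhang [16] showed that several structured classes of sparse systems are as hard as the general class, and Augenstein [5] proved a result of this kind for Maxwell's equations. We adopt their viewpoint. The new difficulty is that a DFT submatrix has neither zero entries nor adjustable weights.

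### 1.2. Contributions

Our main result, Theorem 3.5, realizes an arbitrary sparse matrix inside a square grid instance of almost the same size. The frequency set depends only on the size, so the whole matrix is encoded in the choice of sample points. The proof combines the prime factor decomposition of the DFT [13] with permutation routing [6, 26]. The relation between roots of unity and the combinatorics of product grids is classical; see [22].

Two consequences follow.

- Theorem 4.2 shows that the type-III problem in any dimension and the general sparse problem have the same complexity exponent. A superfast type-III solver, or a superfast solver for all butterfly matrices, would therefore solve every polynomially conditioned sparse system in almost linear time.
- Theorem 4.3 reduces the detection of directed $k$-cycles to the determinant of a grid instance. Under the $k$-cycle hypothesis, factorizations such as LU, QR, and URV then need time $N^{2-o(1)}$ in every data-sparse format. In particular, the $N^{3/2}$ bound of [19] cannot extend to all type-III problems.

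Both reductions are unconditional, and both remain valid when only a small fraction of the rows and columns of the DFT matrix is removed.

Finally, Theorem 5.2 gives the proposed extension when the deficit is small. It turns a regularized type-II solver in any dimension into a type-III solver, with no assumption on the distribution of the points or frequencies.

### 1.3. Organization

Section 2 fixes the notation and collects standard tools. Section 3 constructs the embedding, and Section 4 derives the equivalence and the lower bound. Section 5 presents the direct solver for small deficit. Section 6 lists the remaining questions.

## 2. Preliminaries

### 2.1. Notations and Preliminaries

We write $[n]=\{0,\dots,n-1\}$ and $e(t)=\mathrm e^{-2\pi\mathrm it}$. The norm is the spectral norm, $\kappa(X)=\|X\|\|X^\dagger\|$, and $X(\mathcal S,\mathcal T)$ is the submatrix with rows $\mathcal S$ and columns $\mathcal T$. We often use that $\|X\|^2$ is at most the largest absolute row sum times the largest absolute column sum. Implied constants may depend on $d$, and $\widetilde O$ hides polylogarithmic factors.

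The $d$-dimensional DFT matrix is $F_n(j,k)=e(j\cdot k/n)$ for $j,k\in[n]^d$. For $\mathcal G=\mathbb Z_{p_0}\times\dots\times\mathbb Z_{p_r}$, let $F_{\mathcal G}(x,\xi)=e(\sum_i x_i\xi_i/p_i)$. The matrix $|\mathcal G|^{-1/2}F_{\mathcal G}$ is unitary.

Suppose $n$ is a product of distinct primes $\ell$. Represent $j$ by its residues modulo these primes, and write $k\equiv\sum_\ell k_\ell\, n/\ell \pmod n$. Then $e(j\cdot k/n)=\prod_\ell e(j\cdot k_\ell/\ell)$. Thus $F_n$ is, up to permutations, the DFT matrix of $\prod_\ell\mathbb Z_\ell^d$ [13]. Setting unused coordinates to zero shows that the DFT matrix of any subproduct of these cyclic factors is a submatrix of $F_n$.

For $\tau\ge1$, we call

$$
X=\begin{bmatrix}L&E\\ C&0\end{bmatrix}
$$

a *$\tau$-extension* of $B$ if $L$ is nonsingular, $B=-CL^{-1}E$, and $\|L^{-1}\|,\|E\|,\|C\|\le\tau$. The leading rows define auxiliary unknowns in terms of a vector $x$, and the trailing rows then evaluate $Bx$.

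**Lemma 2.1 (Extensions).** *Let $X$ be a $\tau$-extension of a nonsingular matrix $B$. Then $B^{-1}$ is the trailing block of $X^{-1}$, and*

$$
|\det X|=|\det L|\,|\det B|,\qquad \|X^{-1}\|\le3\tau^4\max\{1,\|B^{-1}\|\}.
$$

*Proof.* Block elimination gives the determinant and the identity

$$
X^{-1}=\begin{bmatrix}L^{-1}&0\\0&0\end{bmatrix}+\begin{bmatrix}-L^{-1}E\\ I\end{bmatrix}B^{-1}\begin{bmatrix}-CL^{-1}&I\end{bmatrix}. \qquad\square
$$

### 2.2. Routing and Sketching

**Lemma 2.2 (Permutation routing, [6, 26]).** *Let $p$ be a power of two. Every permutation of $[p]^r$ factors as $\pi_{2r-1}\circ\dots\circ\pi_1$, where the permutation $\pi_s$ changes only coordinate $i(s)=\min\{s,2r-s\}$. The factors can be computed in time $\widetilde O(p^r)$.*

For $p=2$ this is the Beneš network. The general case follows by grouping consecutive bits into digits.

**Lemma 2.3 (Sparse embeddings, [8]).** *For $K\ge1$ and $0<\delta<1/2$, one can draw a real $N\times\ell$ matrix $\Omega$ with $\ell=O(K\log(K/\delta))$ and the following properties. Each row has unit norm and $O(\log(K/\delta))$ nonzero entries. For any fixed subspace of $\mathbb C^N$ of dimension at most $K$, with probability at least $1-\delta$, all its vectors satisfy $\|\Omega^*v\|\ge\|v\|/2$.*

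The complex case follows from the real one by doubling the dimension.

### 2.3. A Review of the NUFFT

We need the low-rank NUFFT of [4, 25] in the following form.

**Lemma 2.4 (Sparse factorization of the NUDFT).** *Let $s=M+N+W$ and $0<\eta\le1/s$. In time $s\log^{O(1)}(1/\eta)$ one can construct $O(\log s)$ sparse matrices whose product $\widetilde A$ satisfies $\|\widetilde A-A\|\le\eta$. Every product of consecutive factors has norm $(s\log(1/\eta))^{O(1)}$.*

*Proof.* Let $n'\in[n,2n)$ be a power of two. Write $x=(a+\xi)/n'$ and $\omega=l+\theta$, with integer vectors $a,l$ and $\xi,\theta\in[0,1)^d$. Then

$$
e(x\cdot\omega)=e(a\cdot l/n')\,e(\xi\cdot l/n'+x\cdot\theta).
$$

The last argument lies in $[0,2d]$. Truncate the Taylor series of the last factor at degree $O(\log(1/\eta))$ and expand it into monomials. This expresses $\widetilde A$ as a sum of $\log^{O(1)}(1/\eta)$ terms $D_1PF_{n'}QD_2$. Here $D_1,D_2$ are diagonal with bounded entries, and $P,Q$ select rows and columns, possibly with repetition. Stack the terms and insert the radix-two factorization of $F_{n'}$. It consists of a permutation and $d\log_2n'$ sparse factors of norm $\sqrt2$. $\square$

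## 3. Sparse Matrices as Submatrices of the DFT Matrix

Section 3.1 replaces a sparse matrix by one with small integer entries. Section 3.2 rewrites the latter as a system whose unknowns are attached to the lines of a grid. Section 3.3 realizes every such system by Fourier samples. Section 3.4 passes to instances with small deficit.

### 3.1. Reduction to Small Integer Entries

In this section, $B$ is a nonsingular real matrix with $m$ nonzero entries, at most $\Delta$ in each row and column. The entries are integer multiples of $2^{-\beta}$ in $(-1,1)$.

**Lemma 3.1 (Removal of the weights).** *In time $\widetilde O(m\beta)$ one can construct an $O(\beta^2\Delta^2)$-extension $Z$ of $B$ of order at most $4m\beta$. It has integer entries and absolute row and column sums at most $4$, and $|\det Z|=2^{m\beta}|\det B|$.*

*Proof.* We introduce three kinds of chains of auxiliary unknowns.

1. For each unknown $x_j$, form a chain of copies, each defined to equal its predecessor. Use $\beta$ copies for each nonzero entry of column $j$.
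2. For a nonzero entry, write $|B(i,j)|=\sum_{t=1}^\beta b_t2^{t-1-\beta}$ with $b_t\in\{0,1\}$. Define $2y_t=y_{t-1}+b_tx_j^{(t)}$ for $1\le t\le\beta$, where $y_0=0$ and the $x_j^{(t)}$ are the copies reserved for this entry. Then $y_\beta=|B(i,j)|x_j$.
3. For each row $i$, form the chain of partial sums of the corresponding values $\pm y_\beta$, using the signs of the entries. The trailing row $i$ of $Z$ reads the last partial sum.

The order and the row and column sums are as claimed, and $\|E\|,\|C\|\le1$. The block $L$ is triangular, with $m\beta$ diagonal entries equal to $2$ and the others equal to $1$.

An entry of $L^{-1}$ is a sum over dependency paths, each with weight of modulus at most one. A path runs along a chain of the first kind, then one of the second kind, then one of the third; some of these segments may be empty. Given either endpoint, the path is determined by the three segment lengths, which are at most $\beta\Delta$, $\beta$, and $\Delta$. Hence all absolute row and column sums of $L^{-1}$ are $O(\beta^2\Delta^2)$. $\square$

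### 3.2. Line Systems

Let $\mathcal G=\mathbb Z_{p_0}\times\dots\times\mathbb Z_{p_r}$. A *line in direction $i$* is a set of $p_i$ points of $\mathcal G$ that agree in all coordinates except the $i$th.

**Definition 3.2 (Line system).** Fix $R$ *types*, and assign to type $t$ a direction $\delta(t)\in\{0,\dots,r\}$. Let $g_t$ be an unknown function on $\mathcal G$ that is constant on each line in direction $\delta(t)$. There is thus one scalar unknown for each type and each line in its direction. For $x\in\mathcal G$ and a nonempty set $J$ of types, the *row $(x,J)$* is the linear form $\sum_{t\in J}g_t(x)$. A *line system* is a square matrix whose columns correspond to all the scalar unknowns and whose rows have this form.

**Lemma 3.3 (Routing on lines).** *Let $p$ be a power of two with $p\le\min_i p_i$. Let $Z$ be a nonsingular integer matrix of order $p^r$ with absolute row and column sums at most $4$. Then $Z$ has an $O(r)$-extension $Y$ that is a line system on $\mathcal G$ with $R=O(r)$ types, and $|\det Y|=|\det Z|$. The types and directions depend only on $r$. The construction takes time $\widetilde O(R|\mathcal G|)$.*

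*Proof.* Index the rows and columns of $Z$ by $w\in[p]^r$. Split the positive entries into units, and number the units from $1$ to at most $4$ within each row and within each column. The units with a given pair of numbers form a partial permutation matrix. Treating the negative entries in the same way gives

$$
Z=\sum_{a=1}^{32}\sigma_aP_a,
$$

where $\sigma_a=1$ for $a\le16$ and $\sigma_a=-1$ for $a>16$. Extend $P_a$ to a permutation $\pi_a$ of $[p]^r$, so that $P_a(w',w)=1$ implies $w'=\pi_a(w)$. Factor $\pi_a$ into permutations $\pi_{a,s}$, $1\le s\le 2r-1$, by Lemma 2.2.

We name the types by their functions. There is one type $u$ with direction $0$. For each $a$ and $s$, there is a type $u_{a,s}$ with direction $0$ and a type $v_{a,s}$ with direction $i(s)$. Put $u_{a,0}=u$. A function with direction $0$ depends only on coordinates $1,\dots,r$, so it can be evaluated at $w\in[p]^r$. The values $u(w)$, $w\in[p]^r$, are the original unknowns.

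Fix $a$, $s$, and $w\in[p]^r$, and let $i=i(s)$. Consider the two points

$$
x^-=(w_i,\ w),\qquad x^+=(w_i,\ \pi_{a,s}(w)),
$$

where the first entry is coordinate $0$. They lie on the same line in direction $i$. This line determines $w$, because its coordinate $0$ records $w_i$. Distinct values of $w$ therefore use distinct unknowns of type $v_{a,s}$. We take the two defining equations

$$
u_{a,s-1}(x^-)+v_{a,s}(x^-)=0,\qquad v_{a,s}(x^+)+u_{a,s}(x^+)=0.
$$

Together they give $u_{a,s}(\pi_{a,s}(w))=u_{a,s-1}(w)$.

For $a\le16$, let $y_a=u_{a,2r-1}$. For $a>16$, let $y_a$ be one more type with direction $0$, defined by $y_a+u_{a,2r-1}=0$ at the points $(0,w)$. In both cases,

$$
y_a(\pi_a(w))=\sigma_au(w).
$$

Every unknown that has not yet appeared is defined to be zero, by a row $(x,\{t\})$ with $x$ on its line.

The trailing row indexed by $w$ is the sum, at the point $(0,w)$, of those $y_a$ for which row $w$ of $P_a$ is nonzero. This sum is nonempty because $Z$ has no zero row. Under the defining equations it equals $(Zu)(w)$.

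Each auxiliary unknown has exactly one defining equation. These unknowns form disjoint chains of length at most $4r$. Hence $L$ is a direct sum of bidiagonal matrices with entries one, so $|\det L|=1$ and $\|L^{-1}\|\le4r$. Each column of $E$ and each row of $C$ contains at most $32$ ones. Each row of $E$ and each column of $C$ contains at most one. Thus $Y$ is an $O(r)$-extension of $Z$, and Lemma 2.1 gives the determinant. $\square$

### 3.3. Fourier Realization of Line Systems

A function that is constant on lines in direction $i$ is a Fourier sum over the frequencies with $\xi_i=0$. To let a sample select a subset of the types, we add one small coordinate for each type.

Let $q_1,\dots,q_R\ge2$ be integers, $\mathcal K=\mathbb Z_{q_1}\times\dots\times\mathbb Z_{q_R}$, and $\zeta_t=e(1/q_t)$. Write $\mathbf 1_J\in\mathcal K$ for the indicator vector of $J$. For a line system $Y$, define the subsets of $\mathcal K\times\mathcal G$

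$$
\begin{aligned}
\mathcal S&=\{(0,x):x\in\mathcal G\}\ \cup\ \{(\mathbf 1_J,x):(x,J)\text{ is a row of }Y\},\\
\mathcal T&=\{(0,\xi):\xi\in\mathcal G\}\ \cup\ \{(\mathbf 1_{\{t\}},\xi):1\le t\le R,\ \xi_{\delta(t)}=0\}.
\end{aligned}
$$

Let $\mathcal G_t$ be $\mathcal G$ with the factor $\delta(t)$ removed.

**Lemma 3.4 (Fourier realization).** *Let $Y$ be a nonsingular line system, with $p_i\le2p$ and $q_t\le q$. Then $A=F_{\mathcal K\times\mathcal G}(\mathcal S,\mathcal T)$ is square, and*

$$
A=\begin{bmatrix}I&0\\ \Pi&I\end{bmatrix}\begin{bmatrix}I&\Xi\\0&Y\end{bmatrix}\Phi,\qquad
\Phi=\operatorname{diag}\big(F_{\mathcal G},\,(\zeta_1-1)F_{\mathcal G_1},\dots,(\zeta_R-1)F_{\mathcal G_R}\big), \tag{3.1}
$$

*for some matrices $\Pi$ and $\Xi$. Moreover,*

$$
\kappa(A)\le(2^Rpq)^{O(1)}|\mathcal K|^{1/2}\max\{1,\|Y^{-1}\|\}.
$$

*Proof.* The rows of $Y$ are distinct because $Y$ is nonsingular. Hence $|\mathcal S|=|\mathcal T|$.

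For a coefficient vector $c$ on $\mathcal T$, write $\Phi c=(h,g_1,\dots,g_R)$. Regard $g_t$ as a function on $\mathcal G$ that is constant in direction $\delta(t)$. The Fourier sum with coefficients $c$ is

$$
f(z,x)=h(x)+\sum_{t=1}^R\frac{\zeta_t^{z_t}}{\zeta_t-1}\,g_t(x),\qquad (z,x)\in\mathcal K\times\mathcal G.
$$

It follows that

$$
f(0,x)=h(x)+\sum_{t=1}^R\frac{g_t(x)}{\zeta_t-1},\qquad f(\mathbf 1_J,x)-f(0,x)=\sum_{t\in J}g_t(x).
$$

This is (3.1), where $\Xi g=\sum_tg_t/(\zeta_t-1)$ and row $(x,J)$ of $\Pi$ selects the entry $x$.

A column of $\Pi$ contains at most $2^R$ ones, so $\|\Pi\|\le2^{R/2}$. Since $|\zeta_t-1|\ge1/q$, we also have

$$
\|\Xi\|\le Rq\sqrt{2p},\qquad \|\Phi^{-1}\|\le q\sqrt{2p/|\mathcal G|}.
$$

Inverting (3.1) gives $\|A^{-1}\|\le(2^Rpq)^{O(1)}|\mathcal G|^{-1/2}\max\{1,\|Y^{-1}\|\}$. Finally, $\|A\|\le(|\mathcal K||\mathcal G|)^{1/2}$ because $A$ is a submatrix of $F_{\mathcal K\times\mathcal G}$. $\square$

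**Theorem 3.5 (Every sparse system is a DFT subsystem).** *Fix $d\ge1$, and let $B$ be as in Section 3.1. Put $\mu=m\beta$, assumed sufficiently large, and*

$$
\lambda=\exp\sqrt{\log\mu\,\log\log\mu}=\mu^{o(1)}.
$$

*A deterministic algorithm constructs, in time $\mu\lambda^{O(1)}$, an integer $n$ and a nonsingular $N\times N$ submatrix $A=F_n(\mathcal S,\mathcal T)$ with the following properties.*

1. *$\mu\le N\le n^d\le\mu\lambda^{O(1)}$. The integer $n$ and the frequency set $\mathcal T$ depend only on $\mu$ and $d$.*
2. *To solve $Bx=b$, place $b$ in prescribed entries of an otherwise zero vector $f$ and solve $Ac=f$. Then $x$ is a subvector of a scaled DFT of a subvector of $c$.*
3. *$\kappa(A)\le\lambda^{O(1)}(\beta\Delta)^8\max\{1,\|B^{-1}\|\}$.*
4. *$|\det A|=2^{m\beta}\,|\det\Phi|\,|\det B|$, where*

$$
|\det\Phi|=|\mathcal G|^{|\mathcal G|/2}\prod_{t=1}^R\big(|\zeta_t-1|\,|\mathcal G_t|^{1/2}\big)^{|\mathcal G_t|}
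$$

*depends only on $\mu$ and $d$.*

*Proof.* Let $r=\lceil\sqrt{\log\mu/\log\log\mu}\,\rceil$, and let $p$ be the smallest power of two with $p^r\ge4\mu$. Then $p^r\le2^r\cdot4\mu$ and $\log p=\Theta(\log\lambda)$. Construct $Z$ by Lemma 3.1 and pad it with an identity block to order $p^r$.

Let $R=O(r)$ be the number of types in Lemma 3.3, and let $q_1,\dots,q_R$ be the first $R$ primes. By Chebyshev's estimates, these primes are $O(R\log R)$ and hence smaller than $p$. The same estimates give $\lceil(r+1)/d\rceil$ distinct primes in $(p,2p]$. Let $n$ be the product of all these primes.

The group $\mathbb Z_n^d$ has at least $r+1$ cyclic factors of order in $(p,2p]$. Choose $r+1$ of them to form $\mathcal G$, and one factor $\mathbb Z_{q_t}$ for each $t$ to form $\mathcal K$. By Section 2.1, $F_{\mathcal K\times\mathcal G}$ is a submatrix of $F_n$. Since $R\log R=O(\log\lambda)$, we have $|\mathcal K|=\lambda^{O(1)}$ and

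$$
n^d\le(2p)^{r+d}|\mathcal K|^d\le\mu\lambda^{O(1)}.
$$

Now construct $Y$ by Lemma 3.3 and $A$ by Lemma 3.4. Since $N\ge|\mathcal G|\ge\mu$, property 1 and the running time follow.

By two applications of Lemma 2.1, $B^{-1}$ is a submatrix of $Y^{-1}$. If $f$ vanishes on $\{0\}\times\mathcal G$ and equals $y$ on the other samples, then (3.1) shows that the trailing part of $\Phi A^{-1}f$ is $Y^{-1}y$. The original unknowns all have type $u$, so only one block of $\Phi$ is needed. This proves property 2.

Property 3 follows from Lemma 3.4 and the norm bound in Lemma 2.1, used with $\tau=O(r)$ and $\tau=O(\beta^2\Delta^2)$. Property 4 follows by taking determinants in (3.1). $\square$

### 3.4. Instances with Small Deficit

The instances above use few of the available frequencies. Passing to a complementary submatrix reverses this.

**Lemma 3.6 (Complementary submatrix).** *Let $A=F_n(\mathcal S,\mathcal T)$ be nonsingular of order $N$. Let $h\ge2$ be an integer and $W'=(nh)^d$. Define*

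$$
A'=F_{nh}\big(\mathcal T^{\mathrm c},(h\mathcal S)^{\mathrm c}\big),
$$

*with complements taken in $[nh]^d$. Then $A'$ has order $N'=W'-N$ and deficit $N$, and*

$$
\kappa(A')\le\sqrt{W'}\,\|A^{-1}\|,\qquad |\det A'|=(W')^{(N'-N)/2}|\det A|.
$$

*A system with $A$ can be solved by one solve with $A'$ and $O(1)$ FFTs of size $W'$.*

*Proof.* Partition the unitary matrix $Q=F_{nh}/\sqrt{W'}$ so that its leading block has rows $h\mathcal S$ and columns $\mathcal T$. Then $Q_{11}=A/\sqrt{W'}$ and $Q_{22}^\top=A'/\sqrt{W'}$. The identities

$$
Q_{11}^*Q_{11}=I-Q_{21}^*Q_{21},\qquad Q_{22}Q_{22}^*=I-Q_{21}Q_{21}^*
$$

show that $Q_{11}$ and $Q_{22}$ have the same singular values, apart from ones. This gives the condition number and the determinant. The first identity and $Q_{12}^*Q_{11}+Q_{22}^*Q_{21}=0$ give

$$
Q_{11}^{-1}=Q_{11}^*-Q_{21}^*(Q_{22}^*)^{-1}Q_{12}^*.
$$

The matrix $Q_{22}^*$ is a multiple of the complex conjugate of $A'$. Each of the other blocks is applied by an FFT. $\square$

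## 4. Complexity of the Type-III Inverse NUDFT

Section 4.1 treats arbitrary solvers, and Section 4.2 treats solvers based on factorizations. Running times in this section refer to a random access machine with words of logarithmic length.

### 4.1. Equivalence with Sparse Linear Systems

**Definition 4.1 (Exponent).** The size $s$ of a nonsingular real sparse system is its number of nonzero entries. The size of a type-III instance is $s=M+W$. An instance with matrix $X$ and right-hand side $f$ is *$C$-bounded* if $\kappa(X)\le s^C$ and its input numbers are rational, with numerators and denominators at most $s^C$. To solve it is to return, with probability at least $2/3$, a vector $c$ with

$$
\|c-X^\dagger f\|\le s^{-C}\|X^\dagger\|\|f\|.
$$

The *exponent* of a class is the infimum of all $\theta\ge1$ such that, for every $C$, its $C$-bounded instances can be solved in time $O(s^\theta)$.

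Let $\theta_{\mathrm{sp}}$ be the exponent of all sparse systems. By [14], $\theta_{\mathrm{sp}}\le2$, and no smaller bound is known.

**Theorem 4.2 (Completeness).** *For every $d\ge1$ and $\delta>0$, each of the following classes has exponent exactly $\theta_{\mathrm{sp}}$:*

1. *all type-III least-squares problems in dimension $d$;*
2. *square grid instances;*
3. *square grid instances with $D\le\delta N$.*

*For $0<\gamma<1$, square grid instances with $D\le N^\gamma$ have exponent at least $\gamma\theta_{\mathrm{sp}}$.*

*Proof.* Every linear map used below has norm $s^{O(1)}$, as does the inverse of every matrix we solve with. Rounding data and intermediate results to $O(\log s)$ bits, with a large enough constant, therefore changes the answer by less than any prescribed inverse power of $s$.

Consider a $C$-bounded sparse system. Scale it by a power of two and round it so that Section 3.1 applies, with $\beta=O(\log s)$, $\Delta\le s$, and $\|B^{-1}\|\le s^{O(1)}$. Theorem 3.5 reduces it to one square grid instance of size $s^{1+o(1)}$ and condition number $s^{O(1)}$.

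Apply Lemma 3.6 with a constant $h$ satisfying $h^d\ge1+1/\delta$. The result belongs to the third class and has size $s^{1+o(1)}$. If instead $h=\lceil2N^{(1/\gamma-1)/d}\rceil$, then $N'\ge N^{1/\gamma}$. The new instance then has deficit at most $(N')^\gamma$ and size $s^{1/\gamma+o(1)}$. This proves all the lower bounds, since the three classes are nested.

Conversely, consider a $C$-bounded type-III instance. By Lemma 2.4, it suffices to solve $\widetilde A^*\widetilde Ac=\widetilde A^*f$ with $\eta=s^{-O(1)}$. Write $\widetilde A^*\widetilde A=X_\ell\cdots X_1$, with $\ell=O(\log s)$ sparse factors, and consider

$$
w_1=X_1c,\qquad w_i=X_iw_{i-1}\quad(1<i<\ell),\qquad X_\ell w_{\ell-1}=\widetilde A^*f.
$$

This system has $\widetilde O(s)$ nonzero entries. The inverse of its leading block consists of identities and products of consecutive factors. It is therefore an $s^{O(1)}$-extension of $\widetilde A^*\widetilde A$, and its condition number is $s^{O(1)}$ by Lemma 2.1. Separating real and imaginary parts gives a real sparse system. Hence the first class has exponent at most $\theta_{\mathrm{sp}}$. $\square$

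We record three consequences.

*Butterfly matrices.* To accuracy $\varepsilon$, every grid instance has a butterfly factorization with ranks $\log^{O(1)}(1/\varepsilon)$, which can be written down in quasi-linear time [7]. Thus the problem of solving a system given by a butterfly factorization has exponent at least $\theta_{\mathrm{sp}}$.

*Dependence on the condition number.* If $\beta\Delta=m^{o(1)}$ and $\|B\|\ge1/2$, then Theorem 3.5 gives $\kappa(A)\le m^{o(1)}\kappa(B)$. A solver for grid instances with cost $W^{1+o(1)}\kappa^\alpha\log^{O(1)}(1/\varepsilon)$ would give the same bound, with $m$ in place of $W$, for all such sparse matrices. The standard bound for lsqr has $\alpha=1$. Any preconditioner that lowers $\alpha$ for all grid instances therefore lowers it for these sparse systems too.

*Masks.* A grid instance is a type-II problem in which some coefficients are known to vanish. So a support constraint makes the type-II problem complete for sparse systems, even for $d=1$.

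### 4.2. A Lower Bound for Factorizations

The *$k$-cycle hypothesis* [3] implies the following statement, which we assume for randomized algorithms. For every $\theta<2$ there is a $k$ such that a directed cycle of length $k$ in a graph with $m$ edges cannot be detected in time $O(m^\theta)$. Other hypotheses in fine-grained complexity have recently been refuted [12], so we state the reduction separately from its consequence.

We say that a class of square instances *has determinant exponent at most $\theta$*, where $\theta\ge1$, if the following holds for every $C$. Given an instance with $\kappa(A)\le W^C$, one can compute $\log|\det A|$ to additive error $\varepsilon$, with probability at least $2/3$, in time $W^\theta\log^{O(1)}(W/\varepsilon)$.

**Theorem 4.3 (Hardness of the determinant).** *Fix $d\ge1$ and $0<\gamma\le1$. Suppose square grid instances with $D\le N^\gamma$ have determinant exponent at most $\theta$. Then, for every fixed $k\ge3$, directed $k$-cycles can be detected in randomized time $m^{\theta/\gamma+o(1)}$. Under the $k$-cycle hypothesis, $\theta\ge2\gamma$. In particular, square grid instances in general require $\theta\ge2$.*

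*Proof.* We use color coding [1] and a trace expansion, which was applied to triangles in [23]. Remove isolated vertices and color the others independently and uniformly by $\mathbb Z_k$. Keep only the edges that go from a color to the next color. A given $k$-cycle survives with probability $k^{1-k}$.

Let $E$ be the adjacency matrix of the remaining graph, and let $t$ be its number of $k$-cycles. Then

$$
\operatorname{tr}E^j=0\ \text{ unless } k\mid j,\qquad \operatorname{tr}E^k=kt,\qquad 0\le\operatorname{tr}E^j\le m^j.
$$

Choose a power of two $\eta$ with $1/(8m^2)<\eta\le1/(4m^2)$. Then $\|\eta E\|\le1/4$, and

$$
-\log\det(I-\eta E)=\sum_{j\ge1}\frac{\eta^j\operatorname{tr}E^j}{j}=t\eta^k+\rho,\qquad 0\le\rho\le2(\eta m)^{2k}\le\eta^k/8.
$$

An approximation of the left side to within $\eta^k/4$ therefore decides whether $t=0$.

The matrix $B=(I-\eta E)/2$ satisfies the assumptions of Section 3.1, with $O(m)$ nonzero entries, $\beta=O(\log m)$, and $\|B^{-1}\|\le3$. Apply Theorem 3.5, and then Lemma 3.6 with $h=\lceil2N^{(1/\gamma-1)/d}\rceil$. We obtain an instance in the given class, of size $m^{1/\gamma+o(1)}$ and polynomial condition number. Its log-determinant in absolute value, $\log|\det A'|$, differs from $\log\det(I-\eta E)$ by an explicit quantity. The required accuracy satisfies $\log(1/\varepsilon)=O(k\log m)$. Repeating the experiment $k^{O(k)}$ times, with medians to reduce the failure probability, completes the proof. $\square$

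Theorem 4.3 applies to the offline stage of the usual direct solvers. Suppose a solver factors a matrix $\widetilde A$ with $\|\widetilde A-A\|\le\varepsilon\|A\|$. Suppose also that each factor is a known multiple of a unitary matrix, or a permuted triangular matrix with an accessible diagonal. Then $|\det\widetilde A|$ can be read off. If $\kappa(A)\varepsilon\le1/2$, comparison of singular values gives

$$
\big|\log|\det\widetilde A|-\log|\det A|\big|\le2N\kappa(A)\varepsilon.
$$

The argument does not depend on how the factors are stored, and it covers the URV factorizations of [18, 19, 27]. Under the hypothesis, no such solver can handle all type-III problems in time $W^\theta\log^{O(1)}(1/\varepsilon)$ with $\theta<2$.

## 5. A Direct Solver for Small Deficit

We now show that the deficit is what separates the type-III problem from the type-II problem. Section 5.1 compares $A$ with a product of type-II matrices. Section 5.2 describes the algorithm, and Section 5.3 analyzes it.

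This section counts exact arithmetic operations. Let $\kappa\ge\kappa(A)$ be given, let $\varepsilon$ be the tolerance, and put

$$
\Lambda=\max\{2,M,W,\kappa,1/\varepsilon\},\qquad \eta=\Lambda^{-C_0},
$$

where $C_0$ is a sufficiently large constant. Here $\widetilde O$ hides powers of $\log\Lambda$.

### 5.1. A Low-Rank Remainder

For $l,s\in[n]^d$, define

$$
V(j,l)=e(x_j\cdot l),\qquad U(s,k)=e(s\cdot\omega_k/n),\qquad H=F_n^{-1}U.
$$

Both $V$ and $U^\top$ are type-II matrices, with points $x_j$ and $\omega_k/n$, respectively. The product $VH$ replaces each exponential in (1.1) by its trigonometric interpolant. A product of similar form underlies [18]. We keep track of the remainder, which need not be small.

**Lemma 5.1 (Rank of the remainder).** *We have $A=VH+R_0+R_1$, where $\|R_1\|\le\eta$ and*

$$
\operatorname{rank}R_0\le K_0:=(n+\rho)^d-n^d,\qquad \rho=O(\log^2\Lambda).
$$

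*Proof.* First let $d=1$. The entries of $VH$ are values of

$$
I(x,\omega)=\frac1n\sum_{l,s\in[n]}e\big(xl-ls/n+s\omega/n\big),
$$

and $I(x,\omega)=e(x\omega)$ for $\omega\in[n]$. Hence, for fixed $x\in[0,1]$, the function

$$
\varphi_x(\omega)=\frac{e(x\omega)-I(x,\omega)}{e(\omega)-1}
$$

is analytic for $-1<\operatorname{Re}\omega<n$.

Put $\Gamma=\max\{1,|e(\omega)|\}$. Since $|e(t\omega)|\le\Gamma$ for $0\le t\le1$, the numerator is at most $(n+1)\Gamma$ in modulus. The denominator is at least $\Gamma/2$ in modulus if $\operatorname{Re}\omega\in\{-1/2,n-1/2\}$ or $|\operatorname{Im}\omega|\ge1$. The maximum principle gives

$$
|\varphi_x(\omega)|\le2(n+1)\qquad\text{for }-1/2\le\operatorname{Re}\omega\le n-1/2.
$$

Partition $[0,n-1]$ into $O(\log(2n))$ intervals, each with half-length at most half the distance from its center to the boundary of this strip. On each interval, the first $\ell$ terms of the Taylor series of $\varphi_x$ have error at most $4(n+1)2^{-\ell}$. The coefficients depend only on $x$, and the monomials depend only on $\omega$. Multiply by $e(\omega)-1$ and take $\ell=O(\log\Lambda)$. This approximates $A-VH$ by a matrix of rank $\rho$, with entrywise error at most $\eta/(d2^d\Lambda)$.

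For general $d$, the matrices $A$ and $VH$ are entrywise products of $d$ such one-dimensional matrices. Each factor of $VH$ has rank at most $n$. Substitute the one-dimensional approximations and expand. The rank of an entrywise product is at most the product of the ranks. The terms other than $VH$ therefore have total rank at most $(n+\rho)^d-n^d$. The entrywise error is at most $\eta/\Lambda$, so its spectral norm is at most $\eta$. $\square$

Let

$$
K=D+K_0=D+\widetilde O(n^{d-1}).
$$

### 5.2. An Algorithm for the Direct Inversion of Type-III NUDFT

We use a *regularized type-II solver* as a black box. Its input is a type-II matrix $V$ with at most $M$ points and a number $\alpha\ge\Lambda^{-O(1)}$. In $T_{\mathrm{off}}$ operations, it constructs a linear operator that approximates $(V^*V+\alpha I)^{-1}$ to any prescribed norm error $\Lambda^{-O(1)}$. This operator can be applied in $T_{\mathrm{on}}$ operations.

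Define

$$
H^+=H^*(HH^*+\eta I)^{-1},\qquad P_0=H^+(V^*V+\eta I)^{-1}(H^+)^*.
$$

Since $(HH^*+\eta I)^{-1}=F_n^*(UU^*+\eta WI)^{-1}F_n$, both inverses are provided by the type-II solver, the second after complex conjugation.

Let $P$ be obtained from $P_0$ by replacing $H$ and the two inverses by their fast approximations, each with norm error at most $\eta$. Let $\widetilde A$ be as in Lemma 2.4, and put

$$
C=\widetilde A^*\widetilde A,\qquad E=I-CP.
$$

We will see that $E$ is close to a matrix of rank $O(K)$. We correct for it by the idea of the AZ algorithm [9], with sparse sketches on both sides so that no dense $N\times K$ matrix is stored.

**Algorithm 5.1 (A direct solver for the type-III problem).**

*Offline stage.*

1. Set up the NUFFTs, and the type-II solver for the point sets $\{x_j\}$ and $\{\omega_k/n\}$.
2. Draw $\Omega$ and $\Psi$ from Lemma 2.3, for dimension $O(K)$ and failure probability $1/(3\Lambda)$.
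3. Form $X=\Psi^*EC\Omega$ column by column, and compute $X^+=(X^*X+\eta^2I)^{-1}X^*$.

*Online stage.*

4. Compute $y=\widetilde A^*f$ and $t=X^+\Psi^*Ey$.
5. Return $c=\Omega t+P(y-C\Omega t)$.

### 5.3. Error and Complexity Analysis

**Theorem 5.2 (Reduction of type-III to type-II).** *For arbitrary points and frequencies, with probability at least $1-1/\Lambda$, Algorithm 5.1 satisfies*

$$
\|c-A^\dagger f\|\le\varepsilon\|f\|\qquad\text{for all }f.
$$

*Its offline and online costs are, respectively,*

$$
2T_{\mathrm{off}}+\widetilde O\big(K(T_{\mathrm{on}}+M+W)+K^3\big)\qquad\text{and}\qquad O(T_{\mathrm{on}})+\widetilde O(M+W+K^2).
$$

*Proof.* One application of $C$, $P$, or $E$ uses $O(1)$ NUFFTs, FFTs, and type-II solves. The matrix $X$ has order $\widetilde O(K)$. This gives the costs.

For the error, write $a\lesssim b$ if $a\le\Lambda^{O(1)}b$, with an exponent independent of $C_0$. Call a matrix *tame* if it is the sum of a matrix of rank $O(K)$ and a matrix of norm $\lesssim1$. Call it *negligible* if the second norm is $\lesssim\eta$. A product of two tame matrices is tame. A product of a tame and a negligible matrix, in either order, is negligible. We write $\equiv$ for equality up to a negligible matrix.

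The norms of $A$, $A^\dagger$, $V$, and $H$ are at most $\Lambda$. By Lemma 5.1, $VH$ has at least $N-K_0$ singular values that are at least $1/(2\Lambda)$. So $V$ and $H$ each have at least $N-K_0$ singular values that are at least $1/(2\Lambda^2)$. Consequently, each of $V^*V$, $HH^*$, and $H^*H$ has at most $K$ eigenvalues below $1/(4\Lambda^4)$.

The three regularized inverses are therefore tame, and so are $H^+$ and $P_0$. The following matrices are negligible:

$$
\begin{aligned}
I-HH^+&=\eta(HH^*+\eta I)^{-1},\\
I-V^*V(V^*V+\eta I)^{-1}&=\eta(V^*V+\eta I)^{-1},\\
I-H^*(H^+)^*&=\eta(H^*H+\eta I)^{-1}.
\end{aligned}
$$

Using $\widetilde A\equiv VH$ and $P\equiv P_0$, we obtain

$$
CP\equiv H^*V^*V\,HH^+(V^*V+\eta I)^{-1}(H^+)^*\equiv H^*(H^+)^*\equiv I.
$$

Hence $E=E_0+E_1$, with $\operatorname{rank}E_0=O(K)$ and $\|E_1\|\lesssim\eta$.

With the stated probability, Lemma 2.3 holds for $\Psi$ on the range of $E_0$ and for $\Omega$ on the range of $(E_0C)^*$. This event does not depend on $f$. We also have $\|\Omega\|,\|\Psi\|\le\sqrt N$.

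Let $\|f\|=1$ and $c_*=C^{-1}y$. Then $\|c_*\|\lesssim1$ and $\|c_*-A^\dagger f\|\lesssim\eta$. Let $Q$ be an orthonormal basis of the range of $(E_0C)^*$. The singular values of $\Omega^*Q$ are at least $1/2$. There is therefore a vector $t_0$ with $Q^*\Omega t_0=Q^*c_*$ and $\|t_0\|\le2\|c_*\|$. It satisfies $E_0C(c_*-\Omega t_0)=0$.

The vector $t$ computed by the algorithm minimizes

$$
\|\Psi^*EC(c_*-\Omega t)\|^2+\eta^2\|t\|^2.
$$

At $t_0$, only $E_1$ contributes to the first term, so the minimum is $\lesssim\eta^2$. With $r=y-C\Omega t$, it follows that $\|t\|\lesssim1$, $\|r\|\lesssim1$, and $\|\Psi^*Er\|\lesssim\eta$. Therefore

$$
\|Er\|\le2\|\Psi^*E_0r\|+\|E_1r\|\lesssim\eta.
$$

Finally, $y-Cc=r-CPr=Er$ and $\|C^{-1}\|\lesssim1$. Thus $\|c-A^\dagger f\|\lesssim\eta$, and a sufficiently large $C_0$ gives the result. $\square$

**Corollary 5.3 (One dimension).** *For $d=1$ and arbitrary points and frequencies, the offline cost is $\widetilde O((1+D)(M+n)+D^3)$, and the online cost is $\widetilde O(M+n+D^2)$.*

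*Proof.* The matrix $V^*V+\alpha I$ is Hermitian positive definite and Toeplitz. A NUFFT computes its entries to any accuracy $\Lambda^{-O(1)}$, and a system with it can be solved in $O(n\log^2n)$ operations [2]. Thus $T_{\mathrm{off}}=\widetilde O(M+n)$, $T_{\mathrm{on}}=\widetilde O(n)$, and $K=D+\widetilde O(1)$. $\square$

The frequencies in [18] lie in $[-1/2,N-1/2)$. Shifting them by $1/2$, which only multiplies the rows of $A$ by phases, gives $D=1$. Corollary 5.3 then yields cost $\widetilde O(M+N)$, without assuming perturbed integer frequencies or random points.

For $d=2$, suppose $M=\widetilde O(N)$ and $D=O(\sqrt N)$, so that $K=\widetilde O(\sqrt N)$. Any regularized type-II solver with $T_{\mathrm{off}}=\widetilde O(N^{3/2})$ and $T_{\mathrm{on}}=\widetilde O(N)$ then gives a type-III solver with the same two bounds. These are the costs reported in [19] at fixed accuracy, under the assumptions made there. By contrast, Theorem 4.3 conditionally excludes a determinant-revealing solver of cost $\widetilde O(N^{3/2})$ for the class $D\le N^\gamma$ whenever $\gamma>3/4$.

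## 6. Conclusions and Future Directions

Every sparse linear system is equivalent to a system with a square DFT submatrix of almost the same size. The type-III inverse NUDFT therefore has the same complexity exponent as the general sparse problem, in every fixed dimension. Under the $k$-cycle hypothesis, factorizations that reveal the determinant need essentially quadratic time. When the deficit is small, the problem instead reduces to the type-II case, for arbitrary points and frequencies.

Several questions remain. Theorem 4.2 is an equivalence and does not prove $\theta_{\mathrm{sp}}=2$. In one dimension with $M=O(N)$, our solver takes almost linear time for $D=N^{o(1)}$, whereas the conditional lower bound becomes superlinear only beyond $D=\sqrt N$. The complexity in between is open. The embedding uses DFT lengths with many distinct prime factors, and we do not know whether it extends to powers of two or to prime lengths. Finally, Algorithm 5.1 uses normal equations and has been analyzed only in exact arithmetic. A stable implementation and numerical experiments are left for future work.

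## References

[1] N. Alon, R. Yuster, and U. Zwick, *Color-coding*, J. ACM, 42 (1995), pp. 844–856.

[2] G. S. Ammar and W. B. Gragg, *The generalized Schur algorithm for the superfast solution of Toeplitz systems*, in Rational Approximation and Its Applications in Mathematics and Physics, Lecture Notes in Math. 1237, Springer, 1987, pp. 315–330.

[3] B. Ancona, M. Henzinger, L. Roditty, V. Vassilevska Williams, and N. Wein, *Algorithms and hardness for diameter in dynamic graphs*, in Proc. ICALP, 2019; arXiv:1811.12527.

[4] C. Anderson and M. D. Dahleh, *Rapid computation of the discrete Fourier transform*, SIAM J. Sci. Comput., 17 (1996), pp. 913–919.

[5] Y. Augenstein, *Maxwell's equations are universal for sparse linear algebra*, arXiv:2610.38913, 2026.

[6] V. E. Beneš, *Mathematical Theory of Connecting Networks and Telephone Traffic*, Academic Press, 1965.

[7] E. Candès, L. Demanet, and L. Ying, *A fast butterfly algorithm for the computation of Fourier integral operators*, Multiscale Model. Simul., 7 (2009), pp. 1727–1750.

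[8] M. B. Cohen, *Nearly tight oblivious subspace embeddings by trace inequalities*, in Proc. SODA, 2016, pp. 278–287.

[9] V. Coppé, D. Huybrechs, R. Matthysen, and M. Webb, *The AZ algorithm for least squares systems with a known incomplete generalized inverse*, SIAM J. Matrix Anal. Appl., 41 (2020), pp. 1237–1259.

[10] A. Dutt and V. Rokhlin, *Fast Fourier transforms for nonequispaced data*, SIAM J. Sci. Comput., 14 (1993), pp. 1368–1393.

[11] J. Feliu-Fabà and L. Ying, *Approximate inversion of discrete Fourier integral operators*, arXiv:2105.02995, 2021.

[12] N. Fischer, *The hyperclique hypothesis is false*, arXiv:2611.03880, 2026.

[13] I. J. Good, *The interaction algorithm and practical Fourier analysis*, J. Roy. Statist. Soc. Ser. B, 20 (1958), pp. 361–372.

[14] J. A. Kelner, *Solving linear systems in $\widetilde O(mn\log\frac\kappa\epsilon)$ bit operations*, arXiv:2609.38101, 2026.

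[15] M. Kircheis and D. Potts, *Fast and direct inversion methods for the multivariate nonequispaced fast Fourier transform*, Front. Appl. Math. Stat., 9 (2023).

[16] R. Kyng and P. Zhang, *Hardness results for structured linear systems*, in Proc. FOCS, 2017.

[17] J.-Y. Lee and L. Greengard, *The type 3 nonuniform FFT and its applications*, J. Comput. Phys., 206 (2005), pp. 1–5.

[18] Y. Li and J. Liu, *A superfast direct solver for type-III inverse nonuniform discrete Fourier transform*, arXiv:2512.03733, 2025.

[19] Y. Li and J. Liu, *A superfast direct solver for the 2D type-II inverse nonuniform discrete Fourier transform based on hierarchically semiseparable matrices*, arXiv:2607.00928, 2026.

[20] Y. Li, H. Yang, E. R. Martin, K. L. Ho, and L. Ying, *Butterfly factorization*, Multiscale Model. Simul., 13 (2015), pp. 714–732.

[21] Y. Liu and H. Yang, *A hierarchical butterfly LU preconditioner for two-dimensional electromagnetic scattering problems involving open surfaces*, arXiv:1901.11371, 2019.

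[22] J. L. Martin and V. Reiner, *Cyclotomic and simplicial matroids*, Israel J. Math., 150 (2005), pp. 229–240.

[23] C. Musco, P. Netrapalli, A. Sidford, S. Ubaru, and D. P. Woodruff, *Spectrum approximation beyond fast matrix multiplication: Algorithms and hardness*, in Proc. ITCS, 2018.

[24] R. Peng and S. Vempala, *Solving sparse linear systems faster than matrix multiplication*, in Proc. SODA, 2021; arXiv:2007.10254.

[25] D. Ruiz-Antolín and A. Townsend, *A nonuniform fast Fourier transform based on low rank approximation*, SIAM J. Sci. Comput., 40 (2018), pp. A529–A547.

[26] A. Waksman, *A permutation network*, J. ACM, 15 (1968), pp. 159–163.

[27] H. Wilber, E. N. Epperly, and A. H. Barnett, *Superfast direct inversion of the nonuniform discrete Fourier transform via hierarchically semiseparable least squares*, SIAM J. Sci. Comput., 47 (2025), pp. A1702–A1732.
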